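# EXACT CONVERGENCE RATES FOR DECONVOLUTION WITH OSCILLATORY ERRORS

Claude

*Autonomous unpublished manuscript*

When the characteristic function of the measurement error has periodic zeros, ridge estimators are known to converge at optimal or nearly optimal rates over two restricted smoothness classes. We treat the ordinary Sobolev classes, with or without a moment constraint. We (a) find the exact order of the minimax mean integrated squared error, for every smoothness and every number of moments; (b) attain it, without logarithmic loss, by one estimator that does not use the smoothness; and (c) show that, in the absence of moment constraints, every fixed ridge misses this rate by a power of the sample size. We also close the logarithmic gap in the earlier theory. The logarithm is necessary for one of the two restricted classes and removable for the other.

**1. Introduction.** If the error characteristic function has no zeros and decays like $|t|^{-\nu}$, a density with Sobolev smoothness $\beta$ can be estimated with mean integrated squared error of order $n^{-2\beta/(2\beta+2\nu+1)}$; see Fan [3]. We call this the standard rate. Uniform errors and their convolutions are not covered, since their characteristic functions have periodic zeros, of order $\mu$, say.

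Hall and Meister [9] treated such errors by ridging. They obtained the slower of $n^{-1/(2\mu)}$ and the standard rate, with an extra factor $\log n$ where the two coincide. Their classes restrict the characteristic function of the target pointwise, or through its derivative, and so prevent it from concentrating near the zeros. For weaker classes they report slower rates for their estimator.

Other work has mainly imposed conditions on the tails of the target. Groeneboom and Jongbloed [7] and Delaigle and Meister [2] recover standard rates when the support has a left endpoint. Feuerverger, Kim and Sun [4] do so for uniform errors under two moments. Meister [11] combines decay and smoothness conditions with local polynomial approximation in the Fourier domain. Belomestny and Goldenshluger [1] give general moment conditions under which the zeros are harmless, and prove their necessity in special cases. Goldenshluger and Kim [5] find pointwise rates under polynomial tail bounds. To our knowledge, the exact $L_2$ rate has not been determined for the Sobolev class itself, or when there are too few moments for the standard rate to hold.

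We determine it in both cases. For example, with uniform errors the minimax rate over a Sobolev class is $n^{-2\beta/(4\beta+3)}$, whereas no fixed ridge improves on $n^{-2\beta/(4\beta+4)}$. The gain comes from nonnegativity. A density can be large at a fine scale only where it has mass at a coarser one. A coarse estimate therefore shows how wide a neighborhood of the zeros should be discarded at each position within the period.

Several ingredients are borrowed. We use the Zak transform [13], block thresholding [8], a median of estimators [10] and a selection rule of Goldenshluger–Lepski type [6]. Our use of moments is in the spirit of [11], and the chi-squared calculations follow [3] and [9]. The estimator is designed to establish the rates, and we have not studied it numerically.

**2. Methodology.**

2.1. *Model.* We observe $n$ independent copies of $W=X+\delta$, where $X$ and $\delta$ are independent and $f_\delta$ is known. Put $f^{\rm ft}(t)=\int e^{itx}f(x)\,dx$, $\phi=f_X^{\rm ft}$ and $\psi=f_\delta^{\rm ft}$.

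Throughout, $f_\delta$ lies in the class $\mathcal G_{\nu\mu\lambda}$ of [9], with $\mu\ge1$ and $\nu>0$. That is, $|\psi(t)|\asymp|\sin\lambda t|^\mu|t|^{-\nu}$ for $|t|>T$, and $\psi(t)\neq0$ for $|t|\le T$. By rescaling we take $\lambda=\frac12$. With $\mathcal Z=\{j\in\mathbb Z:2\pi|j|>T\}$ we then have, uniformly in $|s|\le\pi$,

$$|\psi(2\pi j+s)|\asymp|s|^\mu|j|^{-\nu}\quad(j\in\mathcal Z),\qquad|\psi(2\pi j+s)|\asymp1\quad(j\notin\mathcal Z).\tag{2.1}$$

For known $p\ge0$ and $B>1$ we suppose that

$$E(1+|X|)^p\le B,\qquad \operatorname*{ess\,sup}_x\sum_{k\in\mathbb Z}(1+|x+k|)^pf_\delta(x+k)<\infty.\tag{2.2}$$

*When $p=0$, condition (2.2) is no restriction.* Indeed, $\sum_kf_\delta(x+k)$ has Fourier coefficients $\psi(2\pi j)$, and so is a trigonometric polynomial. It follows also that $f_\delta$ is bounded, so $\psi\in L_2$ and necessarily $\nu>\frac12$.

Define

$$q=\max\Big(1,\frac{2\mu+p}{2p+1}\Big),\qquad a=2\nu+1+(q-2)_+,\qquad r(J,N)=(J^a/N)^{1/q}.\tag{2.3}$$

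Since $\nu>\frac12$, we have $a>q$. In constructing and analyzing the estimator we replace $p$ by $\min(p,2\mu-1)$, which does not alter $q$.

2.2. *A change of coordinates.* Let $\Omega=[0,1)\times(-\pi,\pi]$. The Zak transform,

$$(Z\xi)(u,s)=\sum_j\xi(2\pi j+s)e^{-2\pi iju},$$

is unitary from $L_2(\mathbb R)$ onto $L_2(\Omega)$. Put $(SG)(u,s)=G(u,2s)1(2|s|\le\pi)$, and

$$R=\prod_{0\le l<p}(1-2^{-l}S),\qquad U=RZ.$$

As $\|S\|=2^{-1/2}$, both $U$ and $U^{-1}$ are bounded.

Let $\rho(x)=e^{ix}-\sum_{0\le l<p/2}(ix)^l/l!$. From a subsample $W_1,\dots,W_N$, compute

$$\check\phi(2\pi j+s)=\frac1{N\psi(2\pi j+s)}\sum_{l=1}^Ne^{2\pi ijW_l}\rho(sW_l),$$

using $e^{ix}$ in place of $\rho(x)$ if $j\notin\mathcal Z$. When $p=0$, $R$ is the identity and $\check\phi$ is simply the empirical characteristic function divided by $\psi$.

Fix an even, infinitely differentiable $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. A sequence $w$ acts on functions by $(w\xi)(2\pi j+s)=w(j)\xi(2\pi j+s)$. Put $\phi_J=\chi(\cdot/J)\phi$ in this sense.

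2.3. *A coarse-to-fine recursion.* Let $D\ge4$ be a large integer, depending only on $f_\delta$, $p$, $B$ and the auxiliary functions. Suppose $J=DJ'$, where $J'$ is a power of $D$, and that we have an estimator $\tilde\phi$ of $\phi_{J'}$. We update it using three fresh subsamples of size $N$. Write

$$r=r(J,N),\qquad\sigma(s)^2=N^{-1}J^{2\nu+1}|s|^{p-2\mu},\qquad w(j)=\chi(j/J)-\chi(j/J').$$

*Step 1: Local masses.* Fix a Schwartz function $K\ge1_{[0,1]}$, with $K^{\rm ft}$ supported in $[-\pi,\pi]$. For $k\in\mathbb Z$ define $\omega_k=(1+|k|/J')^p$ and

$$(L\xi)_k=\Re\,\frac1{2\pi}\int\xi(J't)\overline{K^{\rm ft}(t)}e^{-ikt}\,dt.$$

Then $\bar m=L\phi$ has components $\bar m_k=\int K(J'x-k)f_X(x)\,dx$. Since $1+|k|/J'\le(1+|x|)(1+|J'x-k|)$, we have $\sum_k\omega_k\bar m_k\le C_0$, where $C_0$ depends only on $K$, $p$ and $B$.

Let $\tilde m$ be the $\ell_2$ projection of $L\tilde\phi$ onto the closed convex set $\{m\ge0:\sum\omega_km_k\le C_0\}$, and put $\hat m_k=\tilde m_k1(\tilde m_k>\omega_kr/J')$.

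*Step 2: The retained region.* Writing $[x]_*$ for the distance from $x$ to $\mathbb Z$, define

$$A(u)=J\sum_k\frac{\omega_k\hat m_k}{(1+J'[k/J'-u]_*)^2},\qquad\mathcal K=\{(u,s)\in\Omega:A(u)|s|^p\ge\sigma(s)\}.$$

If $q=1$, take $\mathcal K=\Omega$ instead.

*Step 3: The update.* Let $Y_1,Y_2,Y_3$ be the versions of $1_{\mathcal K}U(w\check\phi)$ computed from the three subsamples. Put

$$\hat G=Y_3\,1\{\Re\langle Y_1,Y_2\rangle>Dr\},$$

and estimate $\phi_J$ by $\tilde\phi+U^{-1}\hat G$.

The recursion starts at $J=1$. There we take $w=\chi$ and $A\equiv1$, define $\mathcal K$ as in Step 2, and use the estimator $U^{-1}Y_3$.

**3. Smoothing-parameter choice.** Let $\mathcal J$ be the set of powers $1,D,D^2,\dots$ not exceeding $n$. Fix an odd integer $\ell>2a/q+1$, and suppose $n\ge36\ell^2$.

For each $J=D^I\in\mathcal J$, run the recursion up to level $J$ on $\ell$ disjoint parts of the sample. At level $D^i$ use subsamples of size $N_i=2^i\lfloor n/(6\ell2^I)\rfloor$, so that $N_I\asymp n$. Each of the $\ell$ resulting estimators is the center of a smallest $L_2$ ball containing a majority of them. Let $\bar\phi_J$ be one for which this ball has least radius.

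Finally, let $\hat J$ minimize over $\mathcal J$ the criterion

$$\mathrm{Cr}(J)=\max_{J_1\in\mathcal J,\,J_1\ge J}\big\{\|\bar\phi_J-\bar\phi_{J_1}\|-r(J_1,n)^{1/2}\big\}_++r(J,n)^{1/2}.$$

Our estimator $\hat f_X$ is the real part of the inverse Fourier transform of $\bar\phi_{\hat J}$.

**4. Theoretical properties.**

4.1. *Sobolev classes.* For $\beta,C>0$, let $\mathcal S=\mathcal S(\beta,C,p,B)$ be the class of densities satisfying

$$\int|\phi(t)|^2(1+t^2)^\beta\,dt\le C,\qquad\int(1+|x|)^pf_X(x)\,dx\le B.\tag{4.1}$$

For $p=0$ this is the class $\mathcal F^1_{\beta C}$ of [9]. Put $b(J)=\int_{|t|>J}|\phi|^2$, and let $\mathcal R_n(\mathcal F)=\inf_{\hat f}\sup_{f_X\in\mathcal F}E\|\hat f-f_X\|^2$, the infimum being over all estimators.

THEOREM 4.1. *Assume (2.1) and (2.2). For every square-integrable $f_X$,*

$$E\|\hat f_X-f_X\|^2\le\mathrm{const.}\min_{J\in\mathcal J}\{b(J)+r(J,n)\},\tag{4.2}$$

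*where the constant does not depend on $f_X$ or $n$. Consequently, for all $\beta,C>0$,*

$$\sup_{f_X\in\mathcal S}E\|\hat f_X-f_X\|^2=O\big(n^{-2\beta/(2\beta q+a)}\big).$$

As in [3] and [9], lower bounds involve derivatives of $\psi$. We assume that, for an integer $\kappa>(p+1)/2$, $\psi$ has weak derivatives satisfying

$$|\psi^{(l)}(2\pi j+s)|\le\mathrm{const.}\,|s|^{(\mu-l)_+}|j|^{-\nu},\qquad1\le l\le\kappa,\ j\in\mathcal Z,\ |s|\le\pi.\tag{4.3}$$

For $p=0$, one derivative suffices. Conditions (2.1) and (4.3), and the second part of (2.2), hold for all $p$ and $\kappa$ when $f_\delta$ is a self-convolved uniform density, or the convolution of one with a Laplace or gamma density. Theorem 4.1 does not use (4.3). We have not determined whether it can be dropped from the next result.

THEOREM 4.2. *Assume (2.1) and (4.3), and that some density satisfies both inequalities in (4.1) strictly, as is always true when $p=0$. Then*

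$$\liminf_{n\to\infty}n^{2\beta/(2\beta q+a)}\,\mathcal R_n(\mathcal S)>0.$$

The two theorems give, for $p=0$,

$$\mathcal R_n(\mathcal F^1_{\beta C})\asymp n^{-2\beta/(4\mu\beta+2\mu+2\nu-1)}.$$

For general $p$ there are three regimes, with no logarithmic factors at the transitions:

$$\mathcal R_n(\mathcal S)\asymp\begin{cases}n^{-2\beta/\{(2\beta+1)q+2\nu-1\}},&0\le p\le\frac23(\mu-1),\\[2pt] n^{-2\beta/(2\beta q+2\nu+1)},&\frac23(\mu-1)\le p\le2\mu-1,\\[2pt] n^{-2\beta/(2\beta+2\nu+1)},&p\ge2\mu-1.\end{cases}$$

The third line is the phenomenon studied in [1] and [4]. In the first regime the hardest densities have a single spike in each period, and in the second they oscillate throughout the period.

The next result covers all kernel and ridge estimators with nonrandom smoothing parameters. Its exponent is strictly worse than the minimax one.

PROPOSITION 4.3. *Assume (2.1). Let $\hat f$ have Fourier transform $\Lambda_n(t)\,n^{-1}\sum_le^{itW_l}$, with $\Lambda_n$ nonrandom. Then, for large $n$,*

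$$\sup_{f_X\in\mathcal F^1_{\beta C}}E\|\hat f-f_X\|^2\ge\mathrm{const.}\,n^{-2\beta/(4\mu\beta+2\mu+2\nu)}.$$

4.2. *The boundary case for the restricted classes.* For $\beta>\frac12$, the class $\mathcal F^2_{\beta C}$ consists of densities for which $\phi$ is locally absolutely continuous and $\int(|\phi|^2+|\phi||\phi'|)(1+t^2)^\beta\,dt\le C$. The class $\mathcal F^3_{\beta C}$ is defined by $|\phi(t)|\le C|t|^{-\beta-1/2}$.

When $2\beta+2\nu+1=4\beta\mu$, Theorem 4.2(a) of [9] gives the upper bound $O(n^{-1/(2\mu)}\log n)$ for both classes. The lower bound in that paper is $n^{-1/(2\mu)}$.

THEOREM 4.4. *Assume (2.1), and (4.3) with $\kappa=1$. Let $\beta>\frac12$ and $2\beta+2\nu+1=4\beta\mu$. Then* (a) $\mathcal R_n(\mathcal F^3_{\beta C})\asymp n^{-1/(2\mu)}\log n$*; and* (b) $\mathcal R_n(\mathcal F^2_{\beta C})\asymp n^{-1/(2\mu)}$ *for sufficiently large $C$.*

**5. Proofs.** We write $\lesssim$ for inequality up to a constant factor. In Section 5.1 the constants depend only on $f_\delta$, $p$, $B$, $\chi$ and $K$; in particular, they do not depend on $D$.

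5.1. *Preparatory lemmas.*

LEMMA 5.1. *Let $|w|\le1$, with $w(j)=0$ for $|j|>2J$, and put $Y=U(w\check\phi)$. Then $EY=U(w\phi)$, and the following hold for $\Theta\in L_2(\Omega)$.*

(a) *We have $\operatorname{var}Y(u,s)\lesssim\sigma(s)^2$. If $\Theta$ vanishes for $|s|<\varepsilon$, then*

$$\operatorname{var}\langle Y,\Theta\rangle\lesssim J^{-1}\|\Theta\|^2\int_{|s|\ge\varepsilon}\sigma(s)^2\,ds.$$

(b) *If $q=1$, then $E\|Y-EY\|^2\lesssim r$ and $\operatorname{var}\langle Y,\Theta\rangle\lesssim r\|\Theta\|^2/J$.*

PROOF. By (2.2), $E|W|^p<\infty$. For $j\in\mathcal Z$ we have $(\phi\psi)(2\pi j+s)=O(|s|^\mu)$, so the derivatives of $\phi\psi$ of order $l<p/2<\mu$ vanish at $2\pi j$. That is, $E(W^le^{2\pi ijW})=0$ for these $l$, and $\check\phi$ is unbiased.

Also by (2.2), $\sum_k(1+|x+k|)^pf_W(x+k)$ is essentially bounded. Hence, for any trigonometric polynomial $P$ of period 1,

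$$E\{(1+|W|)^p|P(W)|^2\}\lesssim\int_0^1|P|^2.\tag{5.1}$$

Let $d=\lceil p/2\rceil$. If $d\ge1$ then $|\rho(x)|\lesssim\min(|x|^d,|x|^{d-1})$, so in all cases $|\rho(x)|^2\lesssim|x|^p$. Combining this with (2.1) and (5.1),

$$\operatorname{var}\sum_{|j|\le2J}c_j\check\phi(2\pi j+s)\lesssim J^{-1}\sigma(s)^2\sum|c_j|^2.$$

The boundedly many terms with $j\notin\mathcal Z$ obey this bound trivially. The operator $R$ combines values at $s,2s,4s,\dots$, and $\sigma$ decreases in $|s|$. This gives the first part of (a). It also shows that $\int Y(u,s)\overline{\Theta(u,s)}\,du$ has standard deviation $\lesssim J^{-1/2}\sigma(s)\|\Theta(\cdot,s)\|$. Minkowski's and the Cauchy–Schwarz inequalities give the second part.

In case (b), $p=2\mu-1$. If $p$ were an even integer, $\psi$ would have $p>\mu$ continuous derivatives and a zero of noninteger order $\mu$, which is impossible. So $2d-2<p<2d$, and

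$$\int_{\mathbb R}|\rho(sx)|^2|s|^{-2\mu}\,ds=\mathrm{const.}\,|x|^p.$$

We may ignore $R$, which is bounded, and the indices $j\notin\mathcal Z$. Summing over $j$ gives the first bound in (b).

For the second, $\langle Y,\Theta\rangle$ is an average of $N$ copies of $\int P_s(W)\rho(sW)|s|^{-\mu}ds$, where the $P_s$ are trigonometric polynomials with $\int\!\int_0^1|P_s(x)|^2\,dx\,ds\lesssim J^{2\nu}\|\Theta\|^2$. The squared modulus of this variable is $\lesssim|W|^p\int|P_s(W)|^2ds$. Now apply (5.1). □

LEMMA 5.2. *If $q>1$ and $0\le A\lesssim J$, then $\int_{\mathbb R}\min\{A|s|^p,\sigma(s)\}^2ds\lesssim r(1+A)$.*

PROOF. Splitting the integral where the two functions cross shows that it equals $\mathrm{const.}\,(J^{2\nu+1}/N)^{1/q}A^{2-2/q}$. If $q\le2$, then $A^{2-2/q}\le1+A$. If $q>2$, then $A^{2-2/q}\lesssim J^{1-2/q}A$. □

The next lemma is the main step. Its first bound has the factor $D$, where pointwise domination alone would give $D^2$. This is what allows the recursion to contract.

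LEMMA 5.3. *In the setting of Section 2.3, put $G=U(w\phi)$ and $e=\|\tilde\phi-\phi_{J'}\|^2$. Conditionally on $\tilde\phi$,*

$$E\|\hat G-G\|^2\lesssim D(e+r),\tag{5.2}$$

*and, for any $1\le J_0\le J'$,*

$$E\|\hat G-G\|^2\lesssim e+b(J_0)+DrJ_0/J.\tag{5.3}$$

PROOF. Put $v=E\|Y_1-EY_1\|^2$ and $v_*=\sup_{\|\Theta\|=1}\operatorname{var}\langle Y_1,\Theta\rangle\le v$. We first show that

$$v\lesssim Dr,\qquad\|G1_{\mathcal K^c}\|^2\lesssim D(e+r),\qquad v_*\lesssim e+b(J_0)+DrJ_0/J.\tag{5.4}$$

For $q=1$ this follows from Lemma 5.1(b), so let $q>1$.

*The variance.* By construction, $\sup A\lesssim J$ and $\int_0^1A\lesssim D$. Lemmas 5.1(a) and 5.2 therefore give

$$v\lesssim\iint_\Omega\min\{A(u)|s|^p,\sigma(s)\}^2\,du\,ds\lesssim Dr.\tag{5.5}$$

*The bias.* Parseval's identity gives $\|L\xi\|^2\lesssim\|\xi\|^2/J'$, and $L\phi_{J'}=\bar m$. Projection does not increase the distance to $\bar m$, and $\tilde m_k^2\le\omega_k\tilde m_kr/J'$ for each deleted component. Hence

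$$\|\tilde m-\bar m\|^2\lesssim e/J',\qquad\|\hat m-\bar m\|^2\lesssim(e+r)/J'.\tag{5.6}$$

Let $Q_k=[k/J',(k+1)/J')$ and $m_k=\int_{Q_k}f_X\le\bar m_k$. Write $f_X=f_1+f_2$, where $f_1=f_X\min(1,\hat m_k/m_k)$ on $Q_k$, and $f_1=0$ there if $m_k=0$. Both parts are nonnegative, with

$$\int_{Q_k}f_1\le\hat m_k,\qquad\int_{Q_k}f_2\le|\bar m_k-\hat m_k|.$$

Put $V(x)=\sum_jw(j)e^{2\pi ijx}$. Poisson summation gives $|V(x)|\lesssim J(1+J'[x]_*)^{-2}$. Moreover,

$$U(wf_1^{\rm ft})(u,s)=\int V(x-u)\,(Re^{ix\cdot})(s)\,f_1(x)\,dx.$$

Near $s=0$, $R$ annihilates polynomials of degree less than $p$. By Taylor's theorem when $|s|(1+|x|)$ is small, and trivially otherwise, $|(Re^{ix\cdot})(s)|\lesssim|s|^p(1+|x|)^p$. Consequently

$$|U(wf_1^{\rm ft})(u,s)|\lesssim A(u)|s|^p.$$

The integral of the square over $\mathcal K^c$ is thus $\lesssim Dr$, by the second inequality in (5.5).

For $f_2$, note that the Fourier transform of $(1-5J|x|)_+$ is nonnegative, and is $\gtrsim1/J$ on $|t|\le5\pi J$. Since $f_2\ge0$ and the cells have length at least $1/J$,

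$$\|wf_2^{\rm ft}\|^2\lesssim J\iint_{|x-y|\le1/J}f_2(x)f_2(y)\,dx\,dy\le3J\sum_k\Big(\int_{Q_k}f_2\Big)^2\lesssim D(e+r),$$

by (5.6). This proves the second part of (5.4).

*The bound on $v_*$.* Put $A^*=\sup A$. The set $\mathcal K$ is contained in $\{A^*|s|^p\ge\sigma(s)\}$, so Lemmas 5.1(a) and 5.2 give $v_*\lesssim r(1+A^*)/J$. Also $A^*\lesssim JM$, where

$$M=\max_l\sum_{k\equiv l\ ({\rm mod}\ J')}\omega_k\hat m_k.$$

Let $f^\flat$ have Fourier transform $\phi^\flat(t)=\chi(t/J_0)\phi(t)$, and put $m^\flat=L\phi^\flat$. The function $f^\flat$ is the convolution of $f_X$ with a Schwartz kernel of bandwidth $1/J_0$. So, by (2.2), $\sum_k(1+|x+k|)^p|f^\flat(x+k)|\lesssim J_0$ for all $x$. Integrating against $K$ gives, for each $l$,

$$\sum_{k\equiv l}\omega_k|m_k^\flat|\lesssim J_0/J'.$$

Next, $z=\tilde m-m^\flat$ satisfies $\|z\|^2\lesssim\{e+b(J_0)\}/J'$, by (5.6). If $\hat m_k\ne0$, then either $\tilde m_k\le2|m_k^\flat|$ or $\tilde m_k\le2z_k$. In the latter case $\omega_k\tilde m_k\le J'\tilde m_k^2/r\le4J'z_k^2/r$. Therefore

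$$M\lesssim J_0/J'+\{e+b(J_0)\}/r,$$

which completes the proof of (5.4).

*The threshold.* Put $E_0=\|G1_{\mathcal K}\|^2$, and let $\pi_0$ be the probability that the threshold in Step 3 is exceeded. By independence,

$$E\|\hat G-G\|^2=\|G1_{\mathcal K^c}\|^2+v\pi_0+E_0(1-\pi_0).$$

The statistic $\langle Y_1,Y_2\rangle$ has mean $E_0$ and variance at most $v_*(2E_0+v)$. If $E_0>2Dr$, Chebyshev's inequality gives $E_0(1-\pi_0)\le4v(2E_0+v)/E_0\lesssim Dr$. If $E_0\le2Dr$, the same bound is trivial. This proves (5.2).

For (5.3), bound the risk by $\|G\|^2+v\pi_0$, and note that $\|G\|^2\lesssim b(J_0)$ because $w(j)=0$ for $|j|\le J'$. If $E_0\ge Dr/2$, then $v\lesssim E_0\le\|G\|^2$. Otherwise, Chebyshev's inequality gives $v\pi_0\le4vv_*(Dr+v)/(Dr)^2\lesssim v_*$. Now use (5.4). □

5.2. *Proof of Theorem 4.1.* Consider one run of the recursion, ending at $J=D^I$. Let $e_i$ be the mean squared $L_2$ error in estimating $\phi_{D^i}$, and put $r_i=r(D^i,N_i)$. At the first level $|U\phi_1|\lesssim|s|^p$, so Lemmas 5.1 and 5.2 give $e_0\lesssim r_0$.

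By (5.2) and (5.3) there is a constant $C_1$, not depending on $D$, such that

$$e_i\le C_1D(e_{i-1}+r_i),\qquad e_i\le C_1\{e_{i-1}+b(J_0)+Dr_iJ_0/D^i\}.$$

The second inequality holds when $J_0\le D^{i-1}$. With $\gamma=a/q-1>0$, we have $r_i\ge\frac12D^{1+\gamma}r_{i-1}$. Fix $D$ so that $D^\gamma\ge4C_1$; constants may now depend on $D$. The first inequality yields $e_i/r_i\le\frac12e_{i-1}/r_{i-1}+C_1D$, whence $e_i\lesssim r_i$ for all $i$.

Let $J_0$ be the least element of $\mathcal J$ with $b(J_0)\le r(J_0,n)$. If there is none, put $J_0=\max\mathcal J$. By monotonicity of $b$, in either case

$$\Delta_0:=b(J_0)+r(J_0,n)\lesssim\min_{\mathcal J}\{b(J)+r(J,n)\}.$$

Suppose $J>J_0$, and put $x_i=r_iJ_0/D^i$. Then $x_i\ge2C_1x_{i-1}$, and $x_i\ge r(J_0,n)\ge b(J_0)$ when $D^i\ge J_0$. For $D^i>J_0$, the second inequality therefore gives $e_i/x_i\le\frac12e_{i-1}/x_{i-1}+C_1(1+D)$. At $D^i=J_0$ we have $e_i\lesssim r_i=x_i$. So $e_I\lesssim x_I$.

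Since $\|\phi_J-\phi\|^2\le b(J)$, the mean squared error $\Gamma_J$ of a single run, as an estimator of $\phi$, satisfies

$$\Gamma_{J_0}\lesssim\Delta_0,\qquad\Gamma_J\lesssim r(J,n)J_0/J\quad(J>J_0).$$

If a majority of the $\ell$ runs lie within $x$ of $\phi$, the selected ball has radius at most $2x$ and contains one of them. Hence

$$P(\|\bar\phi_J-\phi\|>3x)\le2^\ell(\Gamma_J/x^2)^{\ell/2},$$

and so $E\|\bar\phi_J-\phi\|^{\ell-1}\lesssim\Gamma_J^{(\ell-1)/2}$. It follows that $E\|\bar\phi_{J_0}-\phi\|^2\lesssim\Delta_0$. Also, because $(\ell-1)/2>a/q$,

$$\sum_{J>J_0}E\{\|\bar\phi_J-\phi\|-r(J,n)^{1/2}\}_+^2\lesssim\sum_{J>J_0}r(J,n)(J_0/J)^{(\ell-1)/2}\lesssim r(J_0,n).$$

By the triangle inequality, $E\,\mathrm{Cr}(J_0)^2\lesssim\Delta_0$. Whether $\hat J\le J_0$ or $\hat J>J_0$, the definition of the criterion gives

$$\|\bar\phi_{\hat J}-\bar\phi_{J_0}\|\le\mathrm{Cr}(\hat J)+\mathrm{Cr}(J_0)\le2\,\mathrm{Cr}(J_0).$$

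This proves (4.2). On $\mathcal S$ we have $b(J)\le CJ^{-2\beta}$, and we take $J\asymp n^{1/(2\beta q+a)}$. □

5.3. *Proof of Theorem 4.2.* We use Assouad's lemma in the following form. Suppose densities $f_\theta$, indexed by vectors of zeros and ones, satisfy $\|f_\theta-f_{\theta'}\|^2\ge\sum_kd_k|\theta_k-\theta_k'|$. Suppose also that the chi-squared distance between $f_\theta*f_\delta$ and $f_{\theta'}*f_\delta$ is $O(n^{-1})$, uniformly over pairs differing in one coordinate. Then the minimax risk over these densities is $\gtrsim\sum d_k$. See [12], Section 2.7.2; the weights do not affect the proof.

Let $h_0$ be a Schwartz probability density with $h_0^{\rm ft}$ supported in $[-1,1]$, and let $h_1$ be the density proportional to $(1+x^2)^{-\kappa}$.

LEMMA 5.4. *Let $0<\varepsilon\le\varepsilon'\le1$, $m>0$ and $f(x)\ge m\varepsilon h_1(\varepsilon x)$. Put $\Delta(x)=m\varepsilon h_0(\varepsilon x)\sum_tc_te^{itx}$. Here $t$ runs over finitely many points $2\pi j+s$, at least $2\varepsilon$ apart, with $j\in\mathcal Z$, $|j|\asymp J$ and $|s|\le\varepsilon'$. Then*

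$$\int\frac{|\Delta*f_\delta|^2}{f*f_\delta}\lesssim m\,\varepsilon'^{\,2\mu}J^{-2\nu}\sum_t|c_t|^2.$$

PROOF. Restricting $\delta$ to a bounded set of positive probability shows that $(f*f_\delta)(x)\gtrsim m\varepsilon(1+|\varepsilon x|^{2\kappa})^{-1}$. By Parseval's identity, the integral is

$$\lesssim(m\varepsilon)^{-1}\int\big\{|\Delta^{\rm ft}\psi|^2+\varepsilon^{2\kappa}|(\Delta^{\rm ft}\psi)^{(\kappa)}|^2\big\}.$$

The function $\Delta^{\rm ft}$ is a sum of nonoverlapping terms $mc_th_0^{\rm ft}\{(\cdot+t)/\varepsilon\}$. On their supports, (2.1) and (4.3) give $\varepsilon^l|\psi^{(l)}|\lesssim\varepsilon'^{\,\mu}J^{-\nu}$ for $0\le l\le\kappa$. Leibniz's rule completes the proof. □

Let $J=\lceil n^{1/(2\beta q+a)}\rceil$, and let $F(x)=\sum_{|j|<J}(1-|j|/J)e^{2\pi ijx}\ge0$ be the Fejér kernel. Grouping frequencies modulo $J$ shows that

$$\sum_{k=1}^JF(x-k/J)=J,\qquad\int_0^1\Big|\sum_{k=1}^Jc_kF(x-k/J)\Big|^2dx\asymp J\sum|c_k|^2.\tag{5.7}$$

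Choose

$$(H,\alpha,\varepsilon)=\begin{cases}(1,\ 1,\ J^{-(2\beta+1)/(2p+1)}),&q\ge2,\\(J,\ 1,\ J^{-2\beta/(2p+1)}),&1<q<2,\\(J,\ J^{-\beta},\ 1),&q=1,\end{cases}$$

and put $m=c\varepsilon^p$, with $c>0$ small. In each case,

$$m^2\varepsilon\alpha^2J/H=c^2J^{-2\beta},\qquad m\varepsilon^{2\mu}\alpha^2J^{1-2\nu}/H^2=cJ^{-2\beta q-a}\le c/n.\tag{5.8}$$

Let $f_*$ satisfy (4.1) strictly. For $\theta\in\{0,1\}^H$, define

$$f_\theta(x)=(1-2m)f_*(x)+m\varepsilon h_1(\varepsilon x)+m\varepsilon h_0(\varepsilon x)P_\theta(x),$$

$$P_\theta(x)=H^{-1}\sum_{k=1}^HF(x-k/J)\{1+\alpha\theta_k\cos(4\pi Jx)\}.$$

The function $P_\theta$ is nonnegative and periodic with mean 1, and $h_0^{\rm ft}(2\pi j/\varepsilon)=0$ for $j\ne0$. So $f_\theta$ is a density.

The last two terms of $f_\theta$ contribute $\lesssim m\varepsilon^{-p}=c$ to the moment in (4.1). By (5.7) and (5.8), their squared Sobolev norm is $\lesssim m^2\varepsilon(1+\alpha^2J^{2\beta+1}/H)\lesssim c^2$. Hence $f_\theta\in\mathcal S$ if $c$ is small enough.

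Changing one $\theta_k$ alters only the Fourier coefficients of $P_\theta$ with $J<|j|<3J$, each by at most $\alpha/H$. By Lemma 5.4 with $\varepsilon'=\varepsilon$, and (5.8), the chi-squared distance is $O(n^{-1})$. By (5.7) and Parseval's identity we may take $d_k\asymp m^2\varepsilon\alpha^2J/H^2$. Thus $\sum d_k\asymp J^{-2\beta}$, as required. □

5.4. *Proof of Proposition 4.3.* Take $J=\lceil n^{1/(4\mu\beta+2\mu+2\nu)}\rceil$, $\varepsilon=J^{-2\beta-1}$ and $f_X(x)=\varepsilon h_0(\varepsilon x)\{1-c+cF(x)\}$. This density is in $\mathcal F^1_{\beta C}$ for small $c$ and large $n$. The risk equals

$$\frac1{2\pi}\int\big\{|\Lambda_n\psi-1|^2|\phi|^2+n^{-1}|\Lambda_n|^2(1-|\phi\psi|^2)\big\}.$$

Consider $t=2\pi j+s$, with $J/4\le j\le J/2$ and $|s|\le c'\varepsilon$, where $c'$ is small. There $|\phi|\gtrsim1$ and $|\psi|^2\lesssim\varepsilon^{2\mu}J^{-2\nu}\le n^{-1}$. If $|\Lambda_n\psi|\le\frac12$, the first term of the integrand is $\gtrsim1$; otherwise the second is. These $t$ form a set of measure $\asymp J\varepsilon=J^{-2\beta}$. □

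5.5. *Proof of Theorem 4.4.* Put $\eta=n^{-1/(2\mu)}$, $\eta_j=\eta|j|^{2\beta}$ and $J_2=(2\eta)^{-1/(2\beta)}$. The boundary condition says that

$$\eta_j^{2\mu}|j|^{-2\beta-2\nu-1}=n^{-1}.\tag{5.9}$$

(a) The upper bound is that of [9] quoted in Section 4.2. For the lower bound, let $J_1=J_2^{(2\beta+1)/(4\beta)}$ and $\varepsilon=\eta J_1^{2\beta}$. As $\beta>\frac12$, we have $\varepsilon\to0$ and $\log(J_2/J_1)\asymp\log n$. Define

$$f_\theta(x)=\tfrac12\varepsilon h_1(\varepsilon x)+\tfrac12\varepsilon h_0(\varepsilon x)\Big[1+c\sum_{J_1\le j\le J_2}\ \sum_{0\le l<\eta_j/\varepsilon}\theta_{jl}\,j^{-\beta-1/2}\cos\{(2\pi j+2l\varepsilon)x\}\Big].$$

The double sum is bounded in absolute value by $2J_1^{-2\beta}J_2^{\beta+1/2}=2$, so $f_\theta$ is a density when $c\le\frac12$. Its terms have nonoverlapping Fourier supports, and so $f_\theta\in\mathcal F^3_{\beta C}$ for small $c$ and large $n$.

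Lemma 5.4 with $\varepsilon'=2\eta_j$, together with (5.9), shows that neighboring $\theta$ give chi-squared distance $O(n^{-1})$. We may take $d_{jl}\asymp\varepsilon j^{-2\beta-1}$, and then

$$\sum d_{jl}\asymp\eta\sum_{J_1\le j\le J_2}j^{-1}\asymp\eta\log n.$$

(b) For the lower bound, use the same construction with $\varepsilon=\eta$ and a single term, having $l=0$ and a fixed $j\in\mathcal Z$. The two densities belong to $\mathcal F^2_{\beta C}$ for large $C$. Their squared distance is $\asymp\eta$, and the chi-squared distance is $O(\eta^{2\mu})=O(n^{-1})$.

For the upper bound we estimate $\phi(2\pi j+s)$, $|s|\le\pi$, separately for each $j$. If $|j|>J_2$ we use zero, at total cost $O(J_2^{-2\beta})=O(\eta)$. If $j\notin\mathcal Z$ we divide the empirical characteristic function by $\psi$, at cost $O(n^{-1})$.

For the remaining $j$, split $[-\pi,\pi]$ at the multiples of $\varepsilon_j=\pi/\lceil1/\eta_j\rceil\asymp\eta_j$. Use zero on the two intervals adjoining the origin. On an interval $Q$ at distance $k\varepsilon_j$ from the origin, $k\ge1$, use the constant $n^{-1}\sum_le^{2\pi ijW_l}g_Q(W_l)$, where

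$$g_Q(x)=\frac1{\varepsilon_j}\int_Q\Big\{e^{isx}-\frac{\sin(\varepsilon_jx)}{\varepsilon_jx}\Big\}\frac{ds}{\psi(2\pi j+s)}.$$

*The bias.* Put $c_j=\int_{|t-2\pi j|\le\pi}(|\phi|^2+|\phi||\phi'|)$. Then $\sum|j|^{2\beta}c_j\lesssim1$, and $|\phi(2\pi j+s)|^2\le2c_j$.

The subtracted term in $g_Q$ corresponds to averaging $(\phi\psi)(2\pi j+s)$ over $|s|\le\varepsilon_j$. By (2.1), the mean of the estimator therefore differs from the average of $\phi$ over $2\pi j+Q$ by $O(k^{-\mu}c_j^{1/2})$.

If two values of $\phi$ on $2\pi j+Q$ are a distance $y$ apart, one of them has modulus at least $y/2$. Between them, $\phi$ then traces a path of length at least $y/4$ on which $|\phi|\ge y/4$. So $y^2\le16\int_{2\pi j+Q}|\phi||\phi'|$.

Summing over all intervals, including the two central ones, the integrated squared bias is $\lesssim\sum_j\varepsilon_jc_j\lesssim\eta$.

*The variance.* Put $\varpi(y)=\min(|y|,|y|^{-1})^{1/2}$. We claim that

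$$|g_Q(x)|^2\lesssim|j|^{2\nu}(k\varepsilon_j)^{-2\mu}k^{1/2}\varpi(\varepsilon_jx).$$

If $|\varepsilon_jx|\le1$, the expression in braces is $\lesssim\min(1,k\varepsilon_j|x|)\le(k\varepsilon_j|x|)^{1/4}$, and the claim follows from (2.1). If $|\varepsilon_jx|>1$, integrate $e^{isx}$ by parts, using the bound $|(1/\psi)'|\lesssim|j|^\nu|s|^{-\mu-1}$ from (2.1) and (4.3). This gives $|g_Q(x)|\lesssim|j|^\nu(k\varepsilon_j)^{-\mu}|\varepsilon_jx|^{-1}$, and the claim again follows.

Since $\sum k^{1/2-2\mu}<\infty$, (5.9) shows that the integrated variance is

$$\lesssim n^{-1}\sum_j|j|^{2\nu}\eta_j^{1-2\mu}E\varpi(\eta_jW)=\eta\,E\sum_j|j|^{-1}\varpi(\eta W|j|^{2\beta}).$$

Grouping $j$ dyadically shows that the last sum is bounded uniformly in $\eta W$. The risk is therefore $O(\eta)$. □
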